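\documentclass[prd,preprint,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\begin{document}

\title{A cosmological constant from space-time discreteness that is independent of reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the background of space-time as a Debye solid and derive from a local Hamiltonian the energy that it receives from the primordial plasma. The phonons act as a cosmological constant only if their frequencies are proportional to the volume, so the sound speed must grow as the fourth power of the scale factor. We calculate the emission rate at every sound speed and find that the accumulated energy converges at early times. This gives $\Lambda\propto T_*^7/T_p^5$, where $T_p$ is the Planck temperature and $T_*$ is the temperature at which the sound speed reaches that of light. For a massless ideal plasma in a classical geometry, the coefficient is obtained in closed form to within $1\%$, reabsorption is negligible, and the whole history before reheating changes $\Lambda$ by a fraction of at most $1.8\,T_*/T_{reh}$. The seventh-power law is thus derived, and it no longer requires a low reheating temperature $T_{reh}$. The scale $T_*$ is an input, and the observed $\Lambda$ corresponds to $T_*\approx13$ GeV.
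\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Observations of distant supernovae~\cite{riess,perl} show that the cosmic expansion is speeding up. Scalar fields and modified theories of gravity have been studied as the cause~\cite{cst}, but the simplest description of dark energy is still a cosmological constant $\Lambda$. Its measured value lies about 120 orders of magnitude below the Planck scale, and its origin is unknown~\cite{weinberg}.

One proposal is that $\Lambda$ records the energy which matter has lost to a discrete structure of space-time. Josset, Perez and Sudarsky~\cite{jps} showed that such a loss produces a cosmological term in unimodular gravity. Perez and Sudarsky~\cite{ps} postulated a friction force that begins at the electroweak temperature $T_{EW}$, and found $\Lambda\sim T_{EW}^7/T_p^5$. Fan, Li, Zhang, He and Deng~\cite{fan} described the background as a Debye solid of Planck-sized volume elements (voxels). From a lower limit on particle energies they argued for $\Lambda\sim T_{reh}^7/T_p^5$, which requires a reheating temperature of 20--30 GeV. Recently Pellecchia, Perez and Ribisi~\cite{ppr} gave the energy loss a Hamiltonian origin, in a classical toy model where a homogeneous scalar field is coupled to oscillators that are harmonic in unimodular time. Their $\Lambda$ is proportional to the Hubble rate at the onset of dissipation. The thermodynamics of such a bath is studied in~\cite{cl}. In~\cite{ps,fan,ppr} the energy transfer is dominated by its earliest stage, so the result is set by the moment at which the mechanism is taken to start.

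In this paper we remove that dependence. We combine the Debye background of~\cite{fan} with the unimodular time evolution of~\cite{ppr}, and couple it locally to a quantum plasma. The transfer rate can then be calculated. Its time integral converges at early times and yields the seventh-power law with a definite sign and coefficient. We prove upper and lower bounds on $\Lambda$ that hold for an arbitrary reheating history and approach each other as $T_{reh}$ grows. Some of the ingredients are familiar from other settings. Debye--Gr\"uneisen equations of state have been used for dark energy~\cite{cdl}, objects whose energy grows with the cosmic volume are known to imitate $\Lambda$~\cite{cw}, and production out of equilibrium from an empty initial state is the freeze-in mechanism of dark matter~\cite{hall}.

Sec.~\ref{sec2} defines the model. In Sec.~\ref{sec3} we calculate the rate of energy exchange. In Sec.~\ref{sec4} we integrate it and obtain the cosmological constant. Sec.~\ref{sec5} discusses the result and its limits. We set $\hbar$, $k_B$ and the speed of light to one, write $G=T_p^{-2}$, and reserve $c$ for the sound speed.

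\section{The Debye model of an expanding background}\label{sec2}

We take a classical metric $ds^2=-dt^2+a^2d\vec x^{\,2}$ with $H=\dot a/a>0$. A comoving region of volume $V=a^3V_0$ contains a fixed number of voxels, so the normal modes are labelled by comoving wave vectors $\vec q$. Phonons with frequencies $\omega_q$ and occupation numbers $n_q$ have the energy density and pressure
\begin{equation}
\rho_\Lambda=\frac1V\sum_q n_q\omega_q,\qquad p_\Lambda=-\sum_q n_q\frac{\partial\omega_q}{\partial V}.
\end{equation}
The relation $p_\Lambda=-\rho_\Lambda$ holds for all $n_q$ if and only if $\omega_q\propto V$. In other words, every mode must have Gr\"uneisen parameter $-1$.

We therefore take the Hamiltonian of the background to be $a^3\mathcal H_D$, with $\mathcal H_D$ independent of $a$. It generates a time-independent dynamics in the unimodular time $d\tau=a^3dt$, as in~\cite{ppr}. In the Debye approximation its longitudinal part is
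\begin{equation}\label{eq:HD}
\mathcal H_D=\int d^3x\left(\frac{\vec\pi^{\,2}}{2\mu}+\frac K2\theta^2\right),\qquad\theta=\partial_iu^i .
\end{equation}
Here $\vec u$ is the comoving displacement of the voxels, $\vec\pi$ is its momentum, $\mu$ is an inertia and $K$ is an elastic modulus. A Planckian solid has $K\sim T_p^4$. The transverse modes will not be excited and are omitted. With $\Omega_q=q\sqrt{K/\mu}$, quantization gives
\begin{equation}\label{eq:theta}
\theta=\sum_{\vec q\neq0}\sqrt{\frac{\Omega_q}{2KV_0}}\left(b_{\vec q}\,e^{i\vec q\cdot\vec x}+b^\dagger_{\vec q}\,e^{-i\vec q\cdot\vec x}\right).
\end{equation}
The physical frequency and wave number are $\omega=a^3\Omega_q$ and $k=q/a$. The physical sound speed is thus
\begin{equation}\label{eq:c}
c=\frac\omega k=s^4,\qquad s\equiv\frac a{a_*},\qquad a_*=\left(\frac\mu K\right)^{1/8}.
\end{equation}
This is where we depart from~\cite{fan}, in which the sound speed and the density of voxels are both constant. The phonon energy density is
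\begin{equation}\label{eq:rho}
\rho_\Lambda=\int\frac{d^3k}{(2\pi)^3}\,\omega\,n_q=\int\frac{d^3q}{(2\pi)^3}\,\Omega_qn_q .
\end{equation}
The operator $a^3\mathcal H_D$ commutes with every $n_q$, so the expansion alone does not change $\rho_\Lambda$.

Matter is described by continuum fields with energy density operator $\hat\varepsilon$. We let a compression of the voxels change the local rate of time for these fields, which gives a coupling of Luttinger's type~\cite{lutt},
\begin{equation}\label{eq:H}
\mathcal H=a^3\int d^3x\,(1+\gamma\theta)\,\hat\varepsilon+a^3\mathcal H_D ,
\end{equation}
where $\gamma$ is dimensionless. Define $\rho=\langle\mathcal H\rangle/V$ and $p=-\langle\partial\mathcal H/\partial V\rangle$. The identity $d\langle\mathcal H\rangle/dt=\dot V\langle\partial\mathcal H/\partial V\rangle$ is then the conservation equation $\dot\rho+3H(\rho+p)=0$. The Friedmann equation can therefore be imposed consistently, and the phonons enter it as $\Lambda=8\pi G\rho_\Lambda$.

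Three assumptions complete the model. First, the ground-state energy does not gravitate, as in~\cite{fan}. In unimodular gravity this is the choice of a vanishing integration constant~\cite{ps}. Second, the background starts without phonons, like the cold bath of~\cite{ppr}. Third, the cutoff-dependent shifts caused by virtual phonons are removed by counterterms, so that $\hat\varepsilon$ is the usual renormalized energy density. We work to leading order in the small quantities $\gamma^2T^4/K$ and $H/T$, where $T$ is the temperature of the plasma.

\section{Energy exchange with the background}\label{sec3}

In~\cite{fan} the exchange is inferred by removing the particles whose energy is below $\xi T$, with $\xi\sim T^3/T_p^3$. For a massless Boltzmann gas the remaining fraction is
\begin{equation}
\frac12\int_\xi^\infty z^2e^{-z}dz=e^{-\xi}\left(1+\xi+\frac{\xi^2}2\right)=1-\frac{\xi^3}6+O(\xi^4).
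\end{equation}
The seventh power was obtained there by replacing this with $e^{-\xi}$. However, the terms of first and second order cancel. The counting argument actually gives $\Lambda\sim T_{reh}^{13}/T_p^{11}$, which at 25 GeV is too small by more than a hundred orders of magnitude. We calculate the exchange from~\eqref{eq:H} instead.

A bosonic mode coupled weakly and linearly to a thermal medium obeys
\begin{equation}\label{eq:kin}
\dot n_q=\Gamma_q\left[f_B(\omega)-n_q\right],\qquad f_B(\omega)=\frac1{e^{\omega/T}-1},
\end{equation}
where $\Gamma_qf_B\ge0$ is the golden-rule emission rate. This holds to leading order in the weak coupling and to all orders in the interactions of the medium~\cite{weldon,bsw}. Since $\Omega_q/V_0=\omega/V$, Eqs.~\eqref{eq:theta} and~\eqref{eq:H} give
\begin{equation}\label{eq:rate}
\Gamma_qf_B=\frac{\gamma^2\omega}{2K}S(\omega,k),\qquad
S=\frac{2\pi}V\sum_{i,f}p_i\left|\langle f|\hat\varepsilon_{\vec k}|i\rangle\right|^2\delta(E_i-E_f-\omega).
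\end{equation}
Here $p_i$ are the thermal weights and $\hat\varepsilon_{\vec k}=\int d^3r\,e^{-i\vec k\cdot\vec r}\hat\varepsilon$, with $\vec r=a\vec x$. The phonon entropy changes by $\ln(1+1/n_q)$ per emitted quantum and the plasma entropy by $-\ln(1+1/f_B)$. Their sum has the sign of $f_B-n_q$, so~\eqref{eq:kin} obeys the second law.

We evaluate $S$ for a massless ideal plasma at zero chemical potential. It contains $N_0$ real conformally coupled scalars, $N_{1/2}$ Weyl fermions and $N_1$ gauge fields. Their contributions add, so we treat one field at a time.

For $c<1$ the only allowed process is Cherenkov emission. A particle of energy $E_+$ is deflected through an angle $\vartheta$ and is left with energy $E_-=E_+-\omega$. The three energy densities are
\begin{equation}
\tfrac12\dot\phi^2+\tfrac12(\nabla\phi)^2-\tfrac16\nabla^2\phi^2,\qquad
\tfrac i2(\psi^\dagger\dot\psi-\dot\psi^\dagger\psi),\qquad
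\tfrac12(\vec E^{\,2}+\vec B^{\,2}).
\end{equation}
They conserve helicity, and their matrix elements between relativistically normalized states are
\begin{equation}
\begin{gathered}
|M_0|=E_+E_-(1+\cos\vartheta)+\frac{k^2}3,\qquad |M_1|=E_+E_-(1+\cos\vartheta),\\
|M_{1/2}|=(E_++E_-)\sqrt{E_+E_-}\,\cos\frac\vartheta2 .
\end{gathered}
\end{equation}
Put $x=(E_++E_-)/k\ge1$. Momentum conservation gives $2E_+E_-(1+\cos\vartheta)=k^2(x^2-1)$. Summing over the one, two and two states of the three fields, we get $\sum|M|^2=k^4P(x)$, with
\begin{equation}\label{eq:P}
P_0=\frac{(3x^2-1)^2}{36},\qquad P_{1/2}=\frac{x^2|x^2-1|}2,\qquad P_1=\frac{(x^2-1)^2}2 .
\end{equation}
The angular integration removes the delta function,
\begin{equation}
\int\frac{d^3p}{(2\pi)^3\,4E_+E_-}\,2\pi\delta(E_+-E_--\omega)=\frac1{8\pi k}\int dE_+=\frac1{16\pi}\int dx .
\end{equation}

For $c>1$ the allowed process is the annihilation of two particles into a phonon. Crossing gives the same functions~\eqref{eq:P} and the same measure, now with $x=(E_+-E_-)/k\in[-1,1]$. Counting each pair once restricts the range to $[0,1]$. In both regimes $E_\pm=k|x\pm c|/2$, and
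\begin{equation}\label{eq:S}
S=\frac{k^4}{16\pi}\int dx\,P(x)F,\qquad
F=\begin{cases}f(E_+)\,[1\pm f(E_-)],& c<1,\quad x>1,\\ f(E_+)f(E_-),& c>1,\quad 0<x<1.\end{cases}
\end{equation}
Here $f$ is the Bose or Fermi distribution, and the upper sign is for bosons. For gauge fields, $(e^{\omega/T}-1)S/2\pi$ agrees with the energy-density spectral function found by Meyer, Eq.~(2.33) of~\cite{meyer}.

Inserting~\eqref{eq:rate} and~\eqref{eq:S} in~\eqref{eq:rho} and setting $y=k/T$, we find the emitted power per unit volume,
\begin{equation}\label{eq:Q}
Q=\frac{\gamma^2}K\,c^2\,T^9\,W(c),\qquad W(c)=\frac1{64\pi^3}\int_0^\infty dy\,y^8\int dx\,P(x)F .
\end{equation}

To evaluate $W$ we expand $F$ in the exponentials $e^{-(mE_++nE_-)/T}$. The indices run over $m\ge1$, $n\ge0$ for $c<1$, and over $m,n\ge1$ for $c>1$. The coefficients are $1$ for bosons and $\pm1$ for fermions. Up to this sign, each term contributes
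\begin{equation}\label{eq:term}
C\int\frac{P(x)\,dx}{\left[m(x+c)+n|x-c|\right]^9},\qquad C=\frac{8\cdot8!}{\pi^3}.
\end{equation}
We call the first term, which is the Boltzmann approximation, $W_B$. For $c<1$ we expand $P$ in powers of $z=x-1$ and use $\int_0^\infty z^j(z+1+c)^{-9}dz=(1+c)^{j-8}j!\,(7-j)!/8!$. The result is
\begin{equation}\label{eq:WB}
W_B(c)=\frac8{\pi^3}\sum_{l=4}^8\frac{b_l}{(1+c)^l}\quad(c<1),\qquad W_B(c)=\frac{630A}{\pi^3c^9}\quad(c>1),
\end{equation}
where $A=\int_0^1P\,dx$ and the $b_l$ are given in Table~\ref{tab}.

\begin{table}[h]
\caption{Constants for one field of each kind. $I_B$ is defined in~\eqref{eq:IB}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $b_4$ & $b_5$ & $b_6$ & $b_7$ & $b_8$ & $A$ & $W_B(0)$ & $I_B$\\ \hline
scalar & 36 & 144 & 320 & 480 & 560 & $1/45$ & 397.3 & 228.3\\
Weyl fermion & 72 & 288 & 600 & 720 & 0 & $1/15$ & 433.5 & 256.4\\
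gauge field & 72 & 288 & 480 & 0 & 0 & $4/15$ & 216.7 & 132.3
\end{tabular}
\end{ruledtabular}
\end{table}

The remaining terms are small because of the ninth power in~\eqref{eq:term}. Let $z_j=\zeta(j)-1$, so that $z_8\approx0.00408$ and $z_9\approx0.00201$, and let $R=\max(x,c)$. We have $m(x+c)+|x-c|\ge(m+1)R$. Bounding the sum over $n$ by its first term plus an integral gives
\begin{equation}
\sum_{m,n\ge1}\left[m(x+c)+n|x-c|\right]^{-9}\le\frac{z_9}{R^9}+\frac{z_8}{8R^8|x-c|}.
\end{equation}
For $c<1$ the terms with $n=0$ and $m\ge2$ add at most $z_9W_B(c)$. Hence, for either statistics,
\begin{equation}\label{eq:err}
|W-W_B|\le
\begin{cases}
z_9\left[W_B(c)+W_B(0)\right]+\dfrac{Cz_8}8\displaystyle\int_1^\infty\frac{P\,dx}{x^8(x-c)},&c<1,\\[3mm]
(2^9z_9-1)\,W_B(c)+\dfrac{Cz_8}{8c^8}\displaystyle\int_0^1\frac{P\,dx}{c-x},&c>1.
\end{cases}
\end{equation}
Two consequences will be needed:
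\begin{equation}\label{eq:ends}
W(c)\le1.005\,W_B(0)\quad(c\le1/16),\qquad W(c)\le1.4\,W_B(c)\quad(c\ge16).
\end{equation}

\section{Dark energy}\label{sec4}

Let $T_*$ be the temperature at $a=a_*$. We write
\begin{equation}
h=\sqrt{\frac{4\pi^3g_*}{45}},\qquad g_*=N_0+\frac74N_{1/2}+2N_1,\qquad H_*=\frac{hT_*^2}{T_p}.
\end{equation}
Suppose that reheating ends at $T_{reh}\ge2T_*$, that is, at $s_{reh}=T_*/T_{reh}\le1/2$. We allow any thermal history with the following two properties.

(i) After reheating $T=T_*/s$, and the plasma dominates the universe at least until $s=2$.

(ii) At all times $H\ge hT^2/T_p$ and $T\le T_*/s$.

The first inequality in (ii) says that the other components of the universe have non-negative energy. The second says that the comoving entropy of the plasma never exceeds its final value. The other components, such as the inflaton, are taken to act only through $H(t)$ and $T(t)$. Their equation of state and decay law are arbitrary, and the temperature may rise far above $T_{reh}$.

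We first find the emitted energy. Using $dt=ds/(sH)$, Eqs.~\eqref{eq:c} and~\eqref{eq:Q}, and (ii), we get
\begin{equation}\label{eq:key}
Q\,dt=\frac{\gamma^2s^7T^9}{KH}\,W(s^4)\,ds\le\rho_*W(s^4)\,ds,\qquad\rho_*\equiv\frac{\gamma^2T_pT_*^7}{hK}.
\end{equation}
By (i), equality holds for $s_{reh}\le s\le2$. This is the central step. The factor $T^7$, which would make the earliest times dominate, is compensated by the small sound speed at those times. The total emission is therefore controlled by the pure number
\begin{equation}
I=\int_0^\infty W(s^4)\,ds .
\end{equation}

From~\eqref{eq:WB}, the Boltzmann part of $I$ is
\begin{equation}\label{eq:IB}
I_B=\frac1{\pi^3}\left(8\sum_{l=4}^8b_lL_l+18A\right),\qquad L_l=\int_0^1\frac{ds}{(1+s^4)^l}.
\end{equation}
These integrals are elementary:
\begin{equation}
L_1=\frac{\pi+2\ln(1+\sqrt2)}{4\sqrt2},\qquad L_{l+1}=\frac{(4l-1)L_l+2^{-l}}{4l}.
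\end{equation}
The values $L_4,\dots,L_8=0.66086,\ 0.62346,\ 0.59385,\ 0.56976,\ 0.54969$ give the last column of Table~\ref{tab}.

To include quantum statistics we integrate~\eqref{eq:err} over $s$. For $c<1$ we use $\int_0^1ds/(x-s^4)\le\ln[x/(x-1)]$. The substitution $v=1/x$, together with $-\int_0^1v^{j-1}\ln(1-v)\,dv=j^{-1}\sum_{i=1}^ji^{-1}$, gives
\begin{equation}
X\equiv\int_1^\infty\frac{P(x)}{x^8}\ln\frac x{x-1}\,dx<0.087,\quad0.078,\quad0.035
\end{equation}
for the three kinds of field. For $c>1$ we use $P\le1/2$, $ds\le dc/4$ and $\int_1^\infty c^{-8}\ln[c/(c-1)]\,dc<0.371$. Together these give
\begin{equation}
|I-I_B|\le z_9\left[I_B+W_B(0)\right]+\frac{Cz_8}8(X+0.047)+0.03\,\frac{18A}{\pi^3}.
\end{equation}
The right side is less than $2.0$, $2.1$ and $1.2$ in the three cases, which is below $0.01\,I_B$. For the whole plasma, therefore,
\begin{equation}\label{eq:I}
I=\left(228.3\,N_0+256.4\,N_{1/2}+132.3\,N_1\right)(1\pm0.01).
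\end{equation}
By~\eqref{eq:ends} and Table~\ref{tab}, the parts of $I$ outside the interval $[s_{reh},2]$ obey
\begin{equation}\label{eq:tails}
\int_0^{s_{reh}}W(s^4)\,ds\le1.8\,s_{reh}\,I,\qquad\int_2^\infty W(s^4)\,ds\le10^{-13}I .
\end{equation}

Next we must show that the energy stays in the background. This is not obvious, because the phonon frequencies grow as $a^3$, and for $c>1$ a phonon can decay into two particles. The solution of~\eqref{eq:kin} with no initial phonons is
\begin{equation}\label{eq:sol}
n_q(t)=\int^tdt'\,(\Gamma_qf_B)(t')\,\exp\left(-\int_{t'}^t\Gamma_q\,dt''\right).
\end{equation}
The exponential never exceeds one. For phonons emitted after reheating it is at least $1-D$, where $D=\int_{t_{reh}}^t\Gamma_q\,dt''$.

After reheating, $y=k/T$ is constant for each mode and $\omega k^4=y^5T_*^5/s$. The factor $(e^{\omega/T}-1)F$ in $\Gamma_q$ equals $f(E_-)-f(E_+)$ for $c<1$ and $1\pm f(E_+)\pm f(E_-)$ for $c>1$. It is thus at most $\Theta(c-1)+2f_B(E_-)$, where $\Theta$ is the step function. Also $H_*dt/s\le ds$ by (i) and (ii). It follows that
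\begin{equation}\label{eq:D}
D\le\frac{\lambda y^5}{32\pi}\sum_{\rm fields}\left[A\chi+B(y)\right],\qquad B(y)=2\int_0^\infty ds\int dx\,Pf_B(E_-),
\end{equation}
where
\begin{equation}
\lambda=\frac{\gamma^2T_*^5}{KH_*},\qquad\chi=a_*H_*\int_{t_{reh}}^t\frac{dt'}{a(t')}.
\end{equation}
The decay probability thus grows only with the conformal time, which stays finite in a universe with $\Lambda>0$. The reason is the factor $k^4$ in~\eqref{eq:S}, which follows from the conservation of the energy and momentum of matter.

We bound $B$ with $f_B(E)\le(T/E)e^{-E/2T}$, in three regions. For $c>1$ we have $P\le1/2$, and the contribution is at most $(2/y)\int_1^\infty\ln[c/(c-1)]\,ds<2/y$. For $c<1$ and $1<x<2$ we have $P\le8$, which gives at most $(32/y)\,2\ln2<45/y$. For $c<1$ and $x>2$ we have $P\le x^4/2$ and $E_-/T\ge yx/4$, which give at most $24\cdot8^4/y^5$. Hence $y^5B\le47y^4+10^5$.

It remains to average $D$ over the spectrum $y^8PF\,dy\,dx\,ds$ that defines $I$. Each term in the expansion of $F$ has the form $e^{-\beta y}$ with $\beta\ge1/2$. By the estimates leading to~\eqref{eq:I}, the absolute values of these terms contribute at most $1.02\,I$ in total. The moments therefore obey $\langle y^j\rangle\le1.02\cdot2^j(8+j)!/8!$, so that $\langle y^4\rangle<2\times10^5$ and $\langle y^5\rangle<6\times10^6$. Since $A\le4/15$, Eq.~\eqref{eq:D} gives
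\begin{equation}\label{eq:delta}
\langle D\rangle\le\delta\equiv10^5\,(N_0+N_{1/2}+N_1)\,\lambda\,(1+\chi).
\end{equation}

We can now bound $\Lambda$ on both sides. For the upper bound we drop the exponential in~\eqref{eq:sol} and integrate~\eqref{eq:key}. For the lower bound we keep only the phonons emitted in $[s_{reh},2]$ and use~\eqref{eq:tails} and~\eqref{eq:delta}. This gives our main result. \emph{For every history satisfying (i) and (ii), and at every time with $s\ge2$,}
\begin{equation}\label{eq:main}
1-1.8\,\frac{T_*}{T_{reh}}-10^{-13}-\delta\ \le\ \frac\Lambda{\Lambda_*}\ \le\ 1,\qquad
\Lambda_*=\frac{8\pi I}h\,\frac{\gamma^2T_p^4}K\,\frac{T_*^7}{T_p^5},
\end{equation}
\emph{with $I$ given by~\eqref{eq:I}.}

These bounds are nearly optimal. The upper one is approached when the radiation era extends far into the past. For instantaneous reheating at $T_{reh}\gg T_*$, the missing fraction is $[W(0)/I]\,T_*/T_{reh}$ with $W(0)/I>1.6$, so the constant $1.8$ cannot be lowered to $1.6$. The proof also applies if $|\gamma|$ decreases slowly or is switched off at any time after $s=2$, since this only reduces the later emission and absorption.

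For the fields of the Standard Model, $(N_0,N_{1/2},N_1)=(4,45,12)$, we have $h=17.15$ and $I\approx1.40\times10^4$. With $K=T_p^4$,
\begin{equation}\label{eq:SM}
\Lambda_*\approx2.06\times10^4\,\gamma^2\,\frac{T_*^7}{T_p^5}.
\end{equation}
Taking $T_p=1.22\times10^{19}$ GeV, the observed density $\rho_\Lambda\approx2.5\times10^{-47}\,{\rm GeV}^4$~\cite{planck} corresponds to
\begin{equation}
T_*\approx12.8\,|\gamma|^{-2/7}\ {\rm GeV}.
\end{equation}
The heaviest particles are not massless at such temperatures. As an indication of their effect, removing the top quark and the $W$, $Z$ and Higgs bosons altogether lowers the coefficient in~\eqref{eq:SM} by $11\%$ and changes $12.8$ to $13.0$.

For $\gamma=1$ we have $\lambda\approx7\times10^{-56}$. The plasma loses a fraction of its energy that is at most of order $\lambda I$, which justifies the adiabatic law in (i). The observed expansion history, continued to infinite time, gives $\chi\approx4\times10^{12}$, and hence $\delta<10^{-35}$. Eq.~\eqref{eq:main} then shows that all reheating temperatures above $2.4$ TeV give the same $\Lambda$ to within $1\%$. By comparison, the formula of~\cite{fan} changes by a factor of 128 when $T_{reh}$ is doubled.

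The scale $T_*$ can be traded for a conserved quantity. Suppose that the two conditions of~\cite{fan}, a voxel density $T_p^3$ and $c=1$, hold at the same moment. The plasma entropy per voxel is then $\sigma=(2\pi^2/45)g_*T_*^3/T_p^3$, and~\eqref{eq:SM} becomes
\begin{equation}
\Lambda_*\approx2.6\,\gamma^2\,\sigma^{7/3}\,T_p^2 .
\end{equation}
For $\gamma=1$ the observed value requires $\sigma\approx5\times10^{-53}$. The Debye wave number then exceeds $T$ by a factor of at least $10^{18}$ at all times, which justifies extending the integral in~\eqref{eq:Q} to infinity.

\section{Conclusions and discussions}\label{sec5}

We have derived the cosmological constant of a Debye background from the Hamiltonian~\eqref{eq:H}. The plasma emits phonons, first by Cherenkov radiation and then by pair annihilation, and the energy density of these phonons is not diluted by the expansion. The total conservation equation and the second law both hold. The result~\eqref{eq:main} has the seventh-power form proposed in~\cite{ps,fan}, but its coefficient is calculated and its value is insensitive to reheating.

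This insensitivity follows from the equation of state. If the sound speed were held at a fixed value $c\neq1$ and the power~\eqref{eq:Q} were accumulated from reheating onwards, one would find $\rho_\Lambda=\gamma^2c^2W(c)T_pT_{reh}^7/(7hK)$, which is the dependence proposed in~\cite{fan}. The condition $p_\Lambda=-\rho_\Lambda$ forces $c^2\propto a^8$, and this overcomes $T^7\propto a^{-7}$ by one power of $a$. The argument leading to~\eqref{eq:key} uses only scale invariance. It therefore also applies to an interacting conformal plasma with its own function $W$, provided that $I$ is finite.

The result has definite limits. It does not explain why $\Lambda$ is small. The scale $T_*$, or equivalently $\sigma$, is an input, as $T_{reh}$ is in~\cite{fan}, whereas~\cite{ps} ties the scale to electroweak physics. The vanishing of the ground-state contribution is assumed. The subtraction of virtual-phonon effects is a tuning of the kind common to models with a preferred frame~\cite{collins}. The $1\%$ accuracy of~\eqref{eq:I} refers to the massless ideal plasma, and masses and gauge interactions will correct the coefficient. As in~\cite{ps,fan,ppr}, we have not treated perturbations of the metric.

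Finally, the bound~\eqref{eq:delta} is proved for conformal matter in a classical geometry. A more complete theory may open further decay channels when the phonon frequency becomes very large. For example, dimensional analysis suggests a rate $\gamma^2\omega^7/(KT_p^2)$ for decay with the emission of a graviton. Its ratio to $H$ is of order $\lambda y^7(T_*/T_p)^2s^{23}$, which is negligible for $s\lesssim10^3$ but exceeds one before $s\sim10^4$. With quantized gravitons the coupling would then have to switch off, for instance as the voxels become dilute, somewhere in the range $2<s\lesssim10^3$. By~\eqref{eq:main}, the value of $\Lambda$ does not depend on where in this range that happens. Deriving this behavior, and the value of $\sigma$, from a theory of quantum gravity remains open.

\end{document}
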